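\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,array,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\rs}{\mathbin{\widehat+}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\sm}{\setminus}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Stab}{Stab}
\setlist[enumerate]{label=\textup{(\roman*)},nosep}

\begin{document}
\title{Critical Pairs for Restricted Sumsets\\ in Abelian Groups of Odd Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a finite abelian group of odd order, and for $A,B\subseteq G$ let
$A\rs B=\{a+b:a\in A,\ b\in B,\ a\ne b\}$. We prove an analogue of Kemperman's
structure theorem for restricted addition. If $A\rs B\ne A+B$ and
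$|A\rs B|\le|A|+|B|-2$, then, after adding at most one element, $(A,B)$ is a
quasi-periodic lift of a core that belongs to one of nine explicit families or
to one of finitely many Freiman types. No relation between $|A|,|B|$ and the
prime factors of $|G|$ is assumed. When those prime factors exceed an absolute
constant, the only cores outside the nine families consist of two equal sets
with at most six elements.
\end{abstract}

\section{Introduction}

Let $G$ be a finite abelian group of odd order. We write
$\Stab(W)=\{g:W+g=W\}$, and call a union of cosets of a subgroup $H$
\emph{$H$-periodic}. For ordinary addition, the theorems of Cauchy--Davenport
and Vosper have counterparts in every abelian group. If $U,V$ are finite and
nonempty, Kneser's theorem \cite{Kneser} states that
\[
 |U+V|\ge|U+H|+|V+H|-|H|,\qquad H=\Stab(U+V).
\]
The Kemperman--Scherk theorem (see \cite{Lev05}) gives $|U+V|\ge|U|+|V|-1$
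when some element of $U+V$ has exactly one representation. Kemperman's
structure theorem \cite{Kemperman} describes all pairs with $|U+V|<|U|+|V|$.

For restricted addition, put
\[
 A\rs B=\{a+b:a\in A,\ b\in B,\ a\ne b\}.
\]
Dias da Silva and Hamidoune \cite{DH} proved the Erd\H os--Heilbronn bound
$|A\rs A|\ge\min\{p,2|A|-3\}$ in $\mathbb F_p$. For $A\ne B$ one has
$|A\rs B|\ge\min\{p,|A|+|B|-2\}$ \cite{ANR,Kar09}. Alon, Nathanson, and Ruzsa
\cite[Section 5]{ANR} asked both for the cases of equality and for versions in
groups of composite order. Lev \cite{Lev05} conjectured a restricted form of
the Kemperman--Scherk theorem, and Wang \cite[Theorem 1.1]{Wang} has recently
proved it: in any abelian group,
\begin{equation}\label{wang}
 |A\rs B|\ge|A|+|B|-3
\end{equation}
whenever some element of $A+B$ has exactly one representation.

We study the corresponding inverse problem. Call the elements of
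$(A+B)\sm(A\rs B)$ \emph{lost sums}. Since $|G|$ is odd, a lost sum has exactly
one representation. Pairs that lose no sum are governed by Kemperman's theorem.
We therefore call $(A,B)$ \emph{critical} if
\[
 A\rs B\ne A+B\qquad\text{and}\qquad|A\rs B|\le|A|+|B|-2.
\]
The sets may coincide. A pair is \emph{maximal} if no element can be added to
either set without enlarging $A\rs B$.

\subsection{Earlier work and the open case}

The closest earlier result is that of Zhang and Li \cite[Theorem 1.1]{ZL}, who
classified the critical pairs with $A\ne B$ in $\mathbb F_p$. Their list
incorporates the boundary case $|A|+|B|=p$ and an exceptional pair in
$\mathbb F_{13}$, both due to Li, Li, and Yuan \cite{LLY}. For sets of equal
size it uses a theorem of Daza Urbano et al.\ \cite{DGHM}.

In other groups, K\'arolyi \cite{Kar05} showed that $|A\rs A|=2|A|-3$ forces
$A$ to be an arithmetic progression, provided that $|A|\ge5$ and that every
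prime factor of $|G|$ exceeds $2|A|-3$. This hypothesis makes all nontrivial
subgroups larger than the sumset, so it excludes the phenomena that
Kemperman's theorem describes. The bound \eqref{wang} and the restricted
Chowla theorem \cite{WangChowla} need no such hypothesis, but they do not
identify the extremal pairs. What has been missing is an inverse theorem in
which subgroups of any size may take part.

\subsection{The classification}

Let $H\le G$ and let $A_0,B_0\subseteq H$ be nonempty. Following Kemperman, we
call $(A,B)$ a \emph{lift} of the \emph{core} $(A_0,B_0)$ if $A=A_0\cup A_1$ and
$B=B_0\cup B_1$, where $A_1,B_1$ are $H$-periodic subsets of $G\sm H$, possibly
empty, and the images in $G/H$ satisfy
\begin{equation}\label{lift}
 \ol A\cap(-\ol B)=\{0\},\qquad|\ol A+\ol B|=|\ol A|+|\ol B|-1.
\end{equation}
Kemperman's theorem describes all pairs satisfying \eqref{lift}.

For $g\ne0$, a \emph{$g$-run} of a set is a maximal progression with
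difference $g$ in that set, other than a full coset of $\langle g\rangle$. In
Table~\ref{cores} we drop the subscript $0$ and write $[r,s]_g$ for
$\{rg,\ldots,sg\}$. We require $m\ge3$, except that $m\ge1$ is allowed in
type IV. The multiples of $g$ that occur are distinct, and distinct modulo $F$
in types VII--IX. In every row $A\cap(-B)=\{0\}$.

\begin{theorem}\label{main}
There is an absolute constant $n_0$ such that the following statements hold in
every finite abelian group $G$ of odd order.
\begin{enumerate}
\item Up to a common translation and an interchange of the sets, every maximal
critical pair is a lift of a maximal critical pair $(A_0,B_0)$ in a subgroup
$H$. This core either appears in Table~\ref{cores} or is \emph{bounded}, meaning
that two of the numbers $|A_0|$, $|B_0|$, $|H\sm(A_0\rs B_0)|$ are at most $n_0$.
\item Every other critical pair is obtained by deleting one element from a
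maximal critical pair attaining equality in \eqref{wang}.
\item Conversely, the pairs in Table~\ref{cores} are critical, and every lift
of a critical pair is critical.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\centering
\caption{The explicit cores.}\label{cores}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{@{}l>{\raggedright\arraybackslash}p{.85\textwidth}@{}}
\toprule
Type&Normal form of $(A,B)$ in $H$\\
\midrule
I&$A=B=H=\{0\}$.\\
II&$B=\{0,g\}$, and $A$ has exactly two $g$-runs, one of which is $\{0,g\}$.\\
III&$B$ has exactly two $2g$-runs, some run begins at $g$, some run ends at $0$,
and $A=\bigl(H\sm(\{0,2g\}-B)\bigr)\cup\{0,g\}$.\\
\midrule
\multicolumn{2}{@{}l}{\emph{Progressions: $H=\langle g\rangle$.}}\\
IV&$A=B=[0,m]_g$.\\
V&$A=B=[0,m]_g\sm\{(m-1)g\}$, or $A=B=[0,m]_g\sm\{(m-2)g\}$.\\
VI&$A=[0,m+1]_g$, $B=[0,m]_g\sm\{(m-1)g\}$.\\
\midrule
\multicolumn{2}{@{}p{.95\textwidth}@{}}{\emph{Coset progressions: $F=\langle u\rangle$ has
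order $3$, $H=F+\langle g\rangle$, $d\in F+mg$, and
$R=\{0,u\}\cup(F+[1,m-1]_g)$.}}\\
VII&$A=B=R\cup\{d,d+u\}$.\\
VIII&$B=R\cup\{d\}$, and $A=B$ or $A=R\cup(d+F)$.\\
IX&$|H|=6m+3$, $A=(R\sm\{3d-u\})\cup\{d\}$, $B=R\cup(d+F)\cup\{u-d\}$.\\
\bottomrule
\end{tabular}
\end{table}

The first consequence is an inverse Erd\H os--Heilbronn theorem for all groups
of odd order.

\begin{corollary}\label{EH}
A critical pair with $|A\rs B|=|A|+|B|-3$ is a translate of a lift of a core
that is bounded or has type \textup{IV} or \textup{VII}.
\end{corollary}

\begin{corollary}\label{rough}
There is an absolute constant $p_0$ with the following property. If all prime
factors of $|G|$ exceed $p_0$, then the core in Theorem~\ref{main}\textup{(i)}
can be taken either from Table~\ref{cores} or with $A_0=B_0$ and $|A_0|\le6$.
\end{corollary}

In prime fields, types II, III, VI and the lifts of type I appear in \cite{ZL}.
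Types VII--IX require an element of order three; related constructions with
two partly filled end cosets were studied by Bajnok \cite{Bajnok}.

A bounded core is determined by at most $2n_0$ elements: either the two sets,
or one set and the halves of the missing sums. Bounded cores thus have finitely
many Freiman types. They cannot be omitted, as the pair in $\mathbb F_{13}$
shows. We do not compute $n_0$ or list these types, and we do not treat groups
of even order.

\subsection{Outline of the proof}

We treat $A$, $B$, and the negatives of the missing sums symmetrically, in the
trio language of Boothby, DeVos, and Montejano \cite{BDM}.
Subsection~\ref{subgroups} shows that a trio with a sufficiently periodic
member is a lift. It combines \eqref{wang} with the method of atoms of
Hamidoune \cite{Hamidoune}.

Subsection~\ref{rectification} shows that a large trio which is not a lift is
one-dimensional. If its two smaller sets have comparable sizes, a Roth-type
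theorem shows that few sums are lost. We then shrink one set by Dyson
transforms, as Grynkiewicz \cite{Gry} does for ordinary sumsets. The main point
is that the shrunken set still generates $G$. Its iterated sumsets grow
linearly, and this produces a cyclic quotient in which the trio can be ordered.

Section~\ref{classification} reads off the classification from the two ends of
that ordering. Appendix~\ref{ends} contains the calculations at a single end.

\section{Structural framework}

This section reduces the theorem to trios with a small member and trios that
lie along a cyclic quotient. We say that a set $V$ \emph{generates} a subgroup
$M$ if $V-V$ does. Suppose that $V$ generates $M$, that $U$ lies in a coset of
$M$, and that $U+V$ is not a full coset. Then $V$ meets at least two cosets of
$K=\Stab(U+V)$, so Kneser's theorem gives
\begin{equation}\label{olson}
 |U+V|-|U|\ge\max\{|V|/2,\ |V|-|K|\}.
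\end{equation}

\subsection{Trios and lifts}

A \emph{trio} is a triple $(X,Y,Z)$ of nonempty subsets of $G$. Its
\emph{deficiency} is $\delta=|X|+|Y|+|Z|-|G|$. A \emph{solution} is a triple in
$X\times Y\times Z$ with sum zero, and a trio without solutions is \emph{pure}.
We freely translate the three sets by elements with sum zero. A trio is
\emph{diagonal} if, after such a translation and a permutation of the sets,
all its solutions have the form $(d,d,-2d)$.

The trio of a critical pair is $(A,B,C)$, where $C=G\sm(-(A\rs B))$. Its
deficiency is $|A|+|B|-|A\rs B|\ge2$, and its solutions are the triples
$(d,d,-2d)$ with $2d$ lost. The pair is maximal exactly when adding any element
to $A$, $B$, or $C$ creates a solution of another form.

Given a subgroup $H$, bars denote images in $G/H$, and $W_q=W\cap q$ is the
\emph{fiber} of $W$ over a coset $q$. The \emph{holes} of $W$ are the elements
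of $(W+H)\sm W$. A triple in $\ol X\times\ol Y\times\ol Z$ with sum zero is
\emph{occupied}. Its fibers, translated into $H$, form a trio in $H$, which is
diagonal if $(X,Y,Z)$ is. Put
\[
 \sigma(W,H)=|H|-|(W+H)\sm W|.
\]
Since $\sigma(W,H)\equiv|W|\pmod{|H|}$, we have
\begin{equation}\label{congruence}
 \sigma(W,K)\equiv\sigma(W,H)\pmod{|K|}\qquad(K\le H).
\end{equation}

\begin{lemma}\label{basic}
Let $(X,Y,Z)$ be a trio.
\begin{enumerate}
\item If it is pure and $H=\Stab(X+Y)$, then each member $W$ satisfies
$W+H\ne G$ and $\delta\le\sigma(W,H)$.
\item If it is diagonal, then two solutions that agree modulo a subgroup $H$ in
one coordinate agree modulo $H$ in all three. Each element lies in at most one
solution, and two fibers of an occupied triple have at most $|H|+1$ elements
together. The elements of one set that occur in solutions contain no three-term
progression.
\item If it is diagonal and has a solution, then $\delta\le3$.
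\end{enumerate}
\end{lemma}
\begin{proof}
In (i), the trio $(X+H,Y+H,Z+H)$ is pure, and its deficiency is at most $|H|$ by
Kneser's theorem. The first claim in (ii) holds because $|G/H|$ is odd. The
second is the case $H=\{0\}$, and the third follows from the second by the
pigeonhole principle. If the solutions indexed by $d,d',d''$ satisfy
$d+d''=2d'$, then $(d,d'',-2d')$ is a solution, so $d=d''$. Part (iii) restates
\eqref{wang}.
\end{proof}

A maximal critical pair is \emph{irreducible} if no proper subgroup, including
the trivial one, has exactly one occupied triple.

\begin{lemma}\label{reduce}
Every maximal critical pair is a translate of a lift of an irreducible maximal
critical pair with the same deficiency.
\end{lemma}
\begin{proof}
Translate so that $(0,0,0)$ is a solution. Let $H$ be minimal among the
subgroups with exactly one occupied triple; $G$ is such a subgroup. By
maximality of the pair, all nonempty fibers outside $H$ are full cosets. Let
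$\delta_0$ and $\ol\delta$ be the deficiencies of the trios in $H$ and in $G/H$.
Then $\delta=\delta_0+(\ol\delta-2)|H|$. Here $\delta_0\le3$, and
$\delta_0=2$ if $H$ is trivial, so $\ol\delta\ge2$.

The element $0$ has one representation in $\ol A+\ol B$, and
$|\ol C|\le|G/H|-|\ol A+\ol B|+1$. The Kemperman--Scherk theorem therefore gives
$\ol\delta=2$ and \eqref{lift}. The core is maximal because $(A,B)$ is, and it
is irreducible because $H$ is minimal.
\end{proof}

\subsection{Subgroup obstructions}\label{subgroups}

Call a trio \emph{primitive} if it comes from an irreducible maximal critical
pair and each of its sets has at least three elements. In this subsection
$(X,Y,Z)$ is a primitive trio in any order. We always write $t$ for its number
of solutions; irreducibility gives $t\ge2$. We translate so that $(0,0,0)$ is a
solution. Given $H$, let $\delta_0\le3$ be the deficiency of $(X_0,Y_0,Z_0)$ in $H$.

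\begin{lemma}\label{generates}
Each set of a primitive trio generates $G$.
\end{lemma}
\begin{proof}
Let $Y$ generate $H$. Then
\[
 \sum_{q\in G/H,\ q\ne0}\bigl(|H|-|X_q|-|Z_{-q}|\bigr)=\delta_0-\delta\le1.
\]
A term in which one fiber is empty is nonnegative. All solutions lie in $H^3$,
so any other term is at least $|Y|/2>1$ by \eqref{olson}. Hence $H$ has only
one occupied triple, and $H=G$.
\end{proof}

\begin{lemma}\label{atom}
Let $H$ be a subgroup with $Y+H\ne G$.
\begin{enumerate}
\item We have $\sigma(Y,H)\le4$. Consequently, a pure trio having $X$, $Y$, or
$Z$ as a member has deficiency at most $4$.
\item If $\sigma(Y,H)\ge2$, $|X|\ge|H|$, and $X+Y+H\ne G$, then some nonempty
fiber of $Y$ has at most $t+4$ elements.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $h=|H|$, $\sigma=\sigma(Y,H)$, and $Q=G/H$. Both parts follow from one count,
which we make under two assumptions:
\begin{enumerate}[label=\textup{(\alph*)}]
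\item $\sigma\ge2$ and $|X|\ge h-\sigma+2$;
\item $\sigma(Y,K)\le\sigma$ whenever $Y+K\ne G$ and either $K\le H$ or $K\ge H$.
\end{enumerate}
Kneser's theorem in $Q$ and (b) give
\begin{equation}\label{cauchy}
 |E+\ol Y|\ge|E|+|\ol Y|-1\qquad(E\ne\varnothing,\ E+\ol Y\ne Q).
\end{equation}
We have $X\cap(-Y)=\{0\}$, and $Y$ has $h-\sigma$ holes. Thus at most
$h-\sigma+1$ elements of $X$ lie over $-\ol Y$, and $E=\ol X\sm(-\ol Y)$ is
nonempty. The set $D=-(E+\ol Y)$ omits $0$, so $|D|=|E|+|\ol Y|-1+e$ with
$e\ge0$. Put $D'=Q\sm(D\cup\{0\})$ and
\[
 \gamma_x=h-|X_x|-\sum_{y\in\ol Y}|Z_{-x-y}|\qquad(x\in E).
\]
Counting $X,Y,Z$, and $G$ coset by coset gives
\begin{equation}\label{master}
 \sum_{y\in\ol Y\sm\{0\}}\bigl(h-|Y_y|-|X_{-y}|\bigr)
 +\sum_{z\in D'}\bigl(h-|Z_z|\bigr)+eh+\sum_{x\in E}\gamma_x
 \le\delta_0-\delta\le1.
\end{equation}
The first inequality would be an identity if each fiber of $Z$ over $D$ were
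subtracted only once. The terms of the first two sums are nonnegative.

If $x\in E$ lies in no occupied triple, then $\gamma_x\ge0$. In general,
$\sigma-\gamma_x$ is the deficiency of the diagonal trio $(X_x,Y,Z')$, where
$Z'$ is the union of $Z$ and all cosets outside $-x-\ol Y$. Hence
$\gamma_x\ge\sigma-3$ if $X_x$ takes part in a solution. Suppose finally that
$x$ lies in an occupied triple but $X_x$ takes part in no solution. Place the
fibers of $Y$ at distinct heights in $H\times\Z$ and apply Kneser's theorem
there. This gives
\begin{equation}\label{purefiber}
 \sigma-\gamma_x\le|X_x|+|Y|-|X_x+Y|\le\sigma(Y,K)
\end{equation}
for some $K\le H$. We have $K\ne H$, since some $X_x+Y_y$ is not a full coset.

We also record a consequence of \eqref{cauchy}. Suppose that $e=0$, that
$\ol X+\ol Y\ne Q$, and that each $z\in D'$ belongs to $\ol Z$ but to no
occupied triple. Then $-(\ol X+\ol Y)\subseteq D\cup\{0\}$ has at most
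$|E|+|\ol Y|$ elements, so
\begin{equation}\label{onlyzero}
 \ol X=E\cup\{0\}.
\end{equation}

(i) Suppose otherwise. Choose $H$ with $\sigma\ge5$ as large as possible, and
then with $h$ as small as possible. We may assume $|X|\ge|Z|$. Then
$2|X|\ge|G|-|Y|+2\ge2h-\sigma+2$, so (a) and (b) hold. In \eqref{purefiber} we
have $\sigma(Y,K)\le\sigma-3$, by \eqref{congruence} if $K$ is nontrivial and
because $\sigma(Y,\{0\})=1$ otherwise. Thus $\gamma_x\ge2$ whenever $x\in E$ lies
in an occupied triple.

By \eqref{master} there is no such $x$, so $\ol Z$ misses $D$. Moreover, $e=0$
and $|Z_z|\ge h-1$ for $z\in D'$. Nonempty fibers of $Y$ have at least $\sigma$
elements, so no $z\in D'$ lies in an occupied triple. Lemma~\ref{generates}
gives $D'\ne\varnothing$, whence $\ol X+\ol Y\ne Q$. By \eqref{onlyzero}, the
only occupied triple is $(0,0,0)$, contrary to irreducibility. The assertion on
pure trios follows from Lemma~\ref{basic}(i).

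(ii) Assumption (a) is clear, and (b) follows from (i) and \eqref{congruence}.
Suppose that all nonempty fibers of $Y$ have more than $t+4$ elements. At most
$t-1$ of the $\gamma_x$ equal $-1$, and the others are nonnegative. The remaining
terms of \eqref{master} therefore total at most $t$. Hence $e=0$, and each
$z\in D'$ has $|Z_z|\ge h-t$ and lies in no occupied triple. By \eqref{onlyzero}
and \eqref{master}, $Y$ has at most $t$ holes outside $H$. Thus
$|Y_0|\le\sigma+t\le t+4$, a contradiction.
\end{proof}

\subsection{Rectification of large trios}\label{rectification}

For a primitive trio $(X,Y,Z)$ put $S=G\sm(-Z)$. By maximality, $S$ is $X+Y$ with
the $t$ sums coming from solutions removed, and $|S|=|X|+|Y|-\delta$. Given a
surjective homomorphism $\varphi:G\to\Z/N\Z$, we call $\varphi(x)$ the
\emph{level} of $x$, and write $F=\ker\varphi$ and $f=|F|$. A set is \emph{full}
at a level if it contains all $f$ elements of that level.

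A primitive trio is \emph{linear} if, possibly after interchanging $A$ and $B$,
the following holds for $X=A$, some $Y\in\{B,C\}$, and some $\varphi$ with
$N\ge100$. After translation, the levels of $X$ and $Y$ lie in $[0,m]$ and
$[0,\ell]$, all four endpoints are attained, and $m+\ell<N$. Moreover, for some
$j\in[0,m]$, the set $X$ is full at level $j$ and $S$ is full at all levels in
$[j-2,j+\ell+2]$.

\begin{proposition}\label{linear}
There is an absolute constant $n_0$ such that every primitive trio in which two
sets have more than $n_0$ elements is linear.
\end{proposition}

We use two further results. By Sanders \cite{Sanders}, finite subsets $W$ of
abelian groups with no nontrivial three-term progression satisfy
$|W+W|/|W|\to\infty$ as $|W|\to\infty$. By Tao and Vu
\cite[Theorem 1.21, case $d=2$]{TV}, there is an absolute integer $C_0$ with the
following property. If a finite set $P$ has $l$-fold sumset of size
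$|lP|\le l^2|P|/C_0$, then there are a finite subgroup $F$, elements $g,x,x'$,
and an integer $L\ge0$ with
\begin{equation}\label{taovu}
 x+\Gamma\subseteq lP\subseteq x'+C_0\Gamma,\qquad\Gamma=F+[-L,L]_g.
\end{equation}

Suppose that Proposition~\ref{linear} fails. For the rest of this subsection,
fix a sequence of nonlinear primitive trios with $k=|Y|\le|X|\le|Z|$ and
$|X|\to\infty$. Asymptotic notation refers to this sequence, and we pass to
subsequences freely. We may assume that the sequence is either
\emph{unbalanced}, with $k=o(|X|)$, or \emph{balanced}, with $|X|=O(k)$.

Write $\lambda_W(x)=|(W+x)\sm W|$; this function is subadditive. In the balanced
case $|X+Y|=O(k)$, so $|Y+Y|=O(k)$ by the Pl\"unnecke--Ruzsa inequality.
Lemma~\ref{basic}(ii) and Sanders' theorem then give $t=o(k)$. Furthermore, for
any ordering $(W,W',W'')$ of the trio,
\begin{equation}\label{norm}
 \lambda_{W'}(x)\le\lambda_W(x)+2t+2\qquad\text{if }\lambda_W(x)<|W|.
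\end{equation}
Indeed, $(W\cap(W-x),\,W'\cup(W'+x),\,W'')$ has deficiency
$\delta-\lambda_W(x)+\lambda_{W'}(x)$ and at most $2t$ solutions. Deleting at
most $2t$ elements from its second set makes it pure, and Lemma~\ref{atom}(i)
applies.

\begin{lemma}\label{nearperiodic}
In the balanced case, if $Z$ differs in $O(t)$ elements from an $H$-periodic
set, then $|H|=O(t)$.
\end{lemma}
\begin{proof}
Suppose that $t=o(h)$, where $h=|H|$. By \eqref{norm}, each member $W$ has
$\lambda_W=O(t)$ on $H$. Since
\[
 \sum_{x\in H}\lambda_W(x)=\sum_q|W_q|(h-|W_q|),
\]
$W$ differs in $O(t)$ elements from a nonempty $H$-periodic set $W^*$. If $g$
stabilizes one of these three sets, then \eqref{norm} gives
$\lambda_{W^*}(g)=O(t)$ for each of them. As $\lambda_{W^*}(g)$ is a multiple of
$h$, it vanishes. We may therefore replace $H$ by their common stabilizer.
Divisibility by $h$ also gives $|X^*|+|Y^*|+|Z^*|=|G|$.

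Call a coset \emph{stray} for $W$ if it meets $W\sm W^*$. Two nearly full fibers
cannot lie in one occupied triple, so $(X+H,Y^*,Z^*)$ is pure. If $X$ had no stray
coset, then $\sigma(X,H)=h-O(t)$, contrary to Lemma~\ref{atom}(i). If it had two,
this pure trio would have deficiency at least $2h$, so $M=\Stab(Y^*+Z^*)$ would
be larger than $H$. Then $(X,Y^*+M,Z^*)$ would be pure with deficiency at least
$h-O(t)$, which is also impossible. By symmetry, $X,Y,Z$ have unique stray
cosets $x,y,z$.

The coset $-x-y$ lies in $Z^*$. Otherwise $(X+H,Y,Z^*)$ would be pure with
deficiency $h-O(t)$. Fixing one element of $Y_y$, we obtain
$|Z^*\sm Z|\ge|X_x|-\varepsilon_1$, where $\varepsilon_1\in\{0,1\}$ records
whether a solution lies over $(x,y,-x-y)$. In the same way,
\[
 |X^*\sm X|\ge|Y_y|-\varepsilon_2,\qquad|Y^*\sm Y|\ge|Z_z|-\varepsilon_3.
\]
The three occupied triples involved are distinct, and any two share a
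coordinate. By Lemma~\ref{basic}(ii), at most one carries a solution. Adding the
three inequalities gives $\delta\le1$, a contradiction.
\end{proof}

\begin{lemma}\label{shrink}
In the balanced case there are sets $U,V$ with $|U|+|V|=|X|+|Y|$ such that $V$
generates $G$, $t=o(|V|)$, $|V|=o(k)$, and $(U,V,Z)$ has at most $t$ solutions.
Moreover, every nonempty $U'\subseteq U$ satisfies
\begin{equation}\label{piece}
 |(U'+V)\cap S|\ge|U'|+|V|/2.
\end{equation}
\end{lemma}
\begin{proof}
Put $\theta=\sqrt{tk}$. Consider the pairs $(U,V)$ with $V\subseteq Y$,
$|V|\ge\theta$, and $|U|+|V|=|X|+|Y|$, for which no element has more
representations in $U+V$ than in $X+Y$. The pair $(X,Y)$ qualifies. Choose one
with $|V|$ minimal, and translate so that $0\in V$. At most $t$ elements of $U+V$
lie outside $S$, and each has one representation.

Let $V$ generate $M$. Suppose that $\varnothing\ne U'\subseteq U$ lies in a coset
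of $M$ not contained in $S$. If $U'+V\subseteq S$, then \eqref{olson} applies.
Otherwise the Kemperman--Scherk theorem gives
\begin{equation}\label{pieceKS}
 |(U'+V)\cap S|\ge|U'|+|V|-1-t.
\end{equation}
In both cases \eqref{piece} holds. It remains to show that $M=G$ and $|V|=o(k)$.

\emph{Step 1: if $U^+\supseteq U$ and $(U^+,V,Z)$ is pure, then
$H=\Stab(U^++V)$ has order $O(t)$.}
Lemma~\ref{basic}(i) gives $Z+H\ne G$ and $\sigma(Z,H)\ge2$. The pure trio
$(U^+,V+H,Z)$ has deficiency at most $4$, so $V$ has at most two holes. Thus $Y$
has a fiber with at least $|H|-2$ elements. If this fiber lies in an occupied
triple of $(X,Y,Z)$, then $Z$ has a nonempty fiber with at most three elements.
Otherwise it is full by maximality, $|X|\ge|Y|\ge|H|$, and $X+Z+H\ne G$. Then
Lemma~\ref{atom}(ii) gives a nonempty fiber of $Z$ with at most $t+4$ elements.
Since $Z$ has fewer than $|H|$ holes, in both cases it differs in $O(t)$ elements
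from an $H$-periodic set. Lemma~\ref{nearperiodic} applies.

\emph{Step 2: $M=G$.} Suppose not. Summing over the cosets $q$ of $M$ gives
\[
 \sum_q\bigl(|S_q|-|U_q|\bigr)=|V|-\delta.
\]
Call $q$ \emph{active} if $U_q\ne\varnothing$ and $q\not\subseteq S$. Inactive
terms are nonnegative and active terms are at least $|V|/2$. Hence at most one
coset is active.

We claim that there is an active coset $r$ whose term is at least $|V|-O(t)$.
If $U+V\not\subseteq S$, this is \eqref{pieceKS}. Otherwise let $U^+$ be the union
of $U$ and all cosets of $M$ contained in $S$. The stabilizer of $U^++V$ contains
$M$ if no coset is active, and contains $\Stab(U_r+V)$ if $r$ is active. Since
$|M|\ge\theta$, the claim follows from Step 1 and \eqref{olson}.

Consequently $Z$ has $O(t)$ holes modulo $M$ outside $-r$. If $Z+M\ne G$, then
$\sigma(Z,M)\le4$ gives $|Z_{-r}|=O(t)$, contrary to Lemma~\ref{nearperiodic}.
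If $Z+M=G$, then $|S\sm r|=O(t)$. But Lemma~\ref{generates} supplies $x,x'\in X$
in different cosets of $M$. For each $y\in Y$, one of $x+y,x'+y$ lies outside
$r$. Thus $|S\sm r|\ge k/2-1$, again a contradiction.

\emph{Step 3: $|V|=o(k)$.} Suppose that $|V|\asymp k$, and put
$\nu(e)=|(V+e)\cap U|$. The Dyson transform $(U\cup(V+e),V\cap(U-e))$ preserves
the total size. It does not increase representation numbers: send $(u,v)$ to
itself if $u\in U$, and to $(v+e,u-e)$ otherwise. By minimality, $\nu(e)<\theta$
unless $e$ belongs to $E=\{e:V+e\subseteq U\}$. The Cauchy--Schwarz inequality gives
\[
 \sum_e\nu(e)^2\ge\frac{|U|^2|V|^2}{|U+V|}\asymp k^3.
\]
The terms with $e\notin E$ contribute at most $\theta|U||V|=o(k^3)$. Hence
$|E|\asymp k$.

Put $K=\Stab(E)$. Every $x$ with $|V\cap(V+x)|\ge\theta$ belongs to $K$. Thus
translates $V+e\subseteq U$ with $e$ in different cosets of $K$ overlap in $o(k)$
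points. It follows that $E$ consists of $O(1)$ cosets, and $|K|\asymp k$. Since
$V+E\subseteq U$, the set $V$ meets $O(1)$ cosets of $K$. Some coset $v+K$, with
$v\in V$, therefore contains at least $\theta$ of its elements.

Let $U^\circ\ne\varnothing$ be the union of the cosets of $K$ contained in $U$.
If $u\in U^\circ$, then $\nu(u-v)\ge\theta$, so $u-v\in E$ and
$V+u-v\subseteq U^\circ$. Since $V$ generates $G$, this forces $U^\circ=G$.
However, $|U|<|X|+|Y|\le|G|$.
\end{proof}

In the unbalanced case put $(U,V)=(X,Y)$. We shall not need $|X|\le|Z|$ in that
case, so we rename the sets to have $X=A$ and $Y\in\{B,C\}$. In both cases $V$
generates $G$, and
\[
 |Z+V|\le|G|-|U|+t\le|Z|+2|V|,\qquad|V|=o(\mu),\quad\text{where }\mu=\min\{|Z|,|S|\}.
\]
The next proof begins with the growth argument of Coulhon and Saloff-Coste
\cite{CSC}.

\begin{lemma}\label{cycle}
There are a surjection $\varphi:G\to\Z/N\Z$ and an integer $L\ge1$ with
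$Lf\asymp|V|$ such that the levels of $V$ lie in an interval of length $O(L)$,
and $\lambda_Z=O(|V|)$ on $\Gamma=\varphi^{-1}([-L,L])$. Any set $W$ with
$\lambda_W=O(|V|)$ on $\Gamma$ differs in $O(|V|)$ elements from the preimage of
a union of $O(1)$ intervals.
\end{lemma}
\begin{proof}
Put $P=V-V$ and $n=\lfloor\mu/(8|V|)\rfloor$, so that $n\to\infty$. We have
$\lambda_Z\le2|V|$ on $P$, and hence $\lambda_Z\le\mu/4$ on $nP$. The smaller set
$\Omega$ among $Z$ and $G\sm Z$ satisfies $|\Omega\cap(\Omega+x)|\ge3\mu/4$ for
$x\in nP$. Summing over $x$ gives $|nP|\le4\mu/3<|G|$.

The Cayley graph of $P$ therefore has a geodesic of length $n$ starting at $0$.
For $l\le n/2$, we can place along it at least $n/(6l)$ disjoint translates of
$lP$ inside $nP$. Thus $|lP|\le132\,l|V|$, and \eqref{taovu} holds with
$l=132C_0$.

It follows that $\Gamma\subseteq2lP$, $P\subseteq2C_0\Gamma$, and
$|\Gamma|\asymp|V|=o(|G|)$. Since $P$ generates $G$, we have
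$G=F+\langle g\rangle$ and $L\ge1$. The quotient map with kernel $F$ and
$\varphi(g)=1$ has the stated properties.

For the last assertion, divide the levels into consecutive blocks of lengths
between $L$ and $2L$. The number of pairs in $W\times(G\sm W)$ lying in equal or
adjacent blocks is at most $\sum_{x\in4\Gamma}\lambda_W(x)=O(|V|^2)$. Call a
block heavy if more than half of its elements lie in $W$. Then $W$ differs in
$O(|V|)$ elements from the union of the heavy blocks, and only $O(1)$ heavy
blocks have a neighbor that is not heavy.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{linear}]
We call the union of intervals in Lemma~\ref{cycle} a \emph{model} of $W$, and
the $O(|V|)$ exceptional elements its \emph{errors}. An interval is \emph{long}
if its length divided by $L$ tends to infinity. After passing to a subsequence
and absorbing short pieces into the errors, all intervals and gaps of a model
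are long. Translate so that $0\in V$. The set $S$ has a model with at least one
interval and one gap. It is also a model of $U$, since $|U\sm S|\le t$ and
$|S|-|U|<|V|$.

\emph{The unbalanced case.} If $x\in X$, then $x+Y$ contains at least $|Y|-1$
elements of $S$, and every element of $S$ lies in such a translate. If
$s\notin S$, then $s-Y$ contains at least $|Y|-1$ elements outside $X$; by
maximality, every element outside $X$ lies in such a translate. Consider an
error of $X$ or $S$ that is not within $O(L)$ levels of an endpoint of the model.
By these two observations, there are at least $|Y|-1$ errors within $O(L)$
levels of it. Hence only $O(L)$ levels contain errors.

Thus $X$ and $S$ are both empty on some long interval and both full on another.
The first interval gives $m+\ell<N$, and the second supplies $j$. The trio is
linear, a contradiction.

\emph{The balanced case.} Each $u\in U$ gives at least $|V|-t$ elements of $S$ in
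$u+V$. As above, $U$ meets only $O(L)$ levels in the gaps of the model of $S$, so
each gap contains a long interval missed by $U$. If there were two gaps, then
$U$ would split into nonempty sets $U',U''$ with $U'+V$ and $U''+V$ disjoint. By
\eqref{piece} we would have $|S|\ge|U|+|V|$, which is false. The model of $Z$ is
therefore one interval.

By \eqref{norm} and Lemma~\ref{cycle}, $X$ and $Y$ also have models. Choose
$w=O(L)$ such that $2wf$ exceeds the total number of errors. Obtain $I$ and $J$
from the models of $Z$ and $Y$ by removing $w$ levels at both ends of each
interval. Then $\varphi(X)+I$ misses $-J$, for otherwise an element of $X$ would
lie in two solutions. Hence
\[
 |\varphi(X)+I|\le N-|J|=|X|/f+|I|+O(L).
\]
The left side equals $|\varphi(X)|+\sum\min\{\gamma,|I|-1\}$, summed over the
lengths $\gamma$ of the gaps of $\varphi(X)$. Some gap has length at least $|I|$,
because $J\ne\varnothing$. It follows that $\varphi(X)$ lies in an interval of
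length $|X|/f+O(L)$, which we take as the model of $X$. With the roles permuted,
the same argument places $\varphi(Y)$ and $\varphi(Z)$ in such intervals.

These three intervals have total length $N+O(L)$. After $O(L)$ levels are removed
at each end, they contain no triple with sum zero. Therefore every zero-sum
triple of levels in them lies within $O(L)$ of the three lower ends or of the
three upper ends. By maximality, each set is full on its interval except within
$O(L)$ of the ends. All three intervals are long. Taking now $(X,Y)=(A,B)$ and
$j=\lfloor m/2\rfloor$, we find that the trio is linear, a contradiction.
\end{proof}

\section{Classification of the cores}\label{classification}

We first classify the linear trios, then treat sets with two elements, and
finally prove Theorem~\ref{main} and its corollaries.

\subsection{The linear case}

Let $(X,Y,Z)$ be linear, and index fibers by their levels. Lemma~\ref{generates}
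gives $\ell\ge1$. Put $\rho_i=f-|Y_i|$, $\rho=\sum_{i=0}^{\ell}\rho_i$, and
\[
 c_i=|S_i|-|X_i|\quad(0\le i<j),\qquad c_L=\sum_{0\le i<j}c_i,\qquad
 c_R=\sum_{j<i\le m}\bigl(|S_{i+\ell}|-|X_i|\bigr).
\]
Counting level by level gives
\begin{equation}\label{deficiency}
 \delta=f-\rho-c_L-c_R.
\end{equation}
We specify a solution by its coordinates $(x,y)$. It belongs to the \emph{left
end} if $x+y$ has level less than $j$, and to the \emph{right end} otherwise.
Replacing $\varphi$ by $-\varphi$ interchanges the ends, so each statement below
applies to both. We need two facts.

\begin{enumerate}[label=\textup{(E\arabic*)}]
\item All $c_i$ are nonnegative, with at most one exception. An exception has
$c_i=-1$ and a solution at levels $(i,0)$, and it forces $|Y_0|\le2$.
\item Over all solutions, the level of $x-y$ is constant if $Y=B$, and the level
of $2x+y$ is constant if $Y=C$. If $Y=B$ and both ends have solutions, then
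$\ell\ge5$.
\end{enumerate}
For (E1), add one element of $Y_0$ to $X_i$ and use Lemma~\ref{basic}(ii). If
$c_i=-1$, the fibers at levels $(i,0,-i)$ have deficiency $|Y_0|+1\le3$. For the
last claim in (E2), the difference of the levels of $x$ and $y$ is constant as an
integer, since $m+\ell<N$. The levels of the sums thus differ by at most
$2\ell$. For solutions at opposite ends they differ by more than $\ell+4$.

The following two lemmas are proved in Appendix~\ref{ends}.

\begin{lemma}\label{endthick}
Suppose that $f\ge3$ and that $S$ is not full at some level in $[1,j-1]$. Then
$Y=C$, $f=3$, $\ell=1$, $(|Y_0|,|Y_1|)=(1,2)$, and $c_R=-1$. Both $X$ and $S$ are
full on $[2,j]$. The tuple $(|X_0|,|X_1|,|S_0|,|S_1|)$ is either $(1,2,0,2)$, with
a solution at levels $(0,0)$, or $(1,3,1,2)$, with a solution at levels $(1,0)$.
\end{lemma}

\begin{lemma}\label{endthin}
Suppose that $f=1$, and identify elements with levels. Put $T=[0,j-1]\sm S$.
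Then the left end has one of the following forms.
\[
\begin{array}{c|c|c|c|l}
\rho&T&[0,j-1]\sm X&[0,\ell]\sm Y&\text{solutions}\\ \hline
0&\varnothing&\varnothing&\varnothing&\text{none}\\
0\text{ or }1&\{0\}&\varnothing&\text{arbitrary}&(0,0)\\
0&\{1\}&\{1\}&\varnothing&(0,1)\\
1&\{1\}&\varnothing&\{1\}&(1,0)\\
1&\{0,1\}&\{1\}&\{1\}&(0,0)\\
1&\{0,2\}&\{2\}&\{2\}&(0,0),(1,1);\quad Y=B\\
1&\{1,2\}&\{2\}&\{1\}&(1,0),(0,2);\quad Y=C
\end{array}
\]
\end{lemma}

\begin{proposition}\label{linearclass}
Up to translation and interchange, the pair of a linear trio has one of the types
\textup{IV--IX}. Its deficiency is $3$ only in types \textup{IV} and \textup{VII}.
\end{proposition}
\begin{proof}
Near the left end, $Z=-(G\sm S)$ is full at positive levels. Thus all three sets
extend in the same direction from each end.

\emph{The case $f=1$.} Some end has $T=\{0\}$. If $\rho=0$, this follows from
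\eqref{deficiency}. If $\rho=1$ and neither end has this form, then the missing
level of $Y$ is within two of both $0$ and $\ell$. Hence $\ell\le4$, and $Y=C$ by
(E2). The missing level is then both $1$ and $\ell-1$, contrary to $|Y|\ge3$.

At an end with $T=\{0\}$, the extreme elements of $A,B,C$ form a solution. So $A$
and $B$ begin at a common element, which we translate to $0$. Now consider the
other end. The first row of Lemma~\ref{endthin} would give $t=1$. In the second
row maximality forces $\rho=0$, and we get type IV.

In the next three rows, two of the sets omit their next-to-last level. The
solution joins their last elements to the next-to-last element of the third
set. This gives the first form of type V if the third set is $C$, and type VI
otherwise. In the last two rows, $A$ and $B$ have the same last element and both
omit the level two before it. This is the second form of type V.

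\emph{The case $f\ge3$, with $S$ full on $[1,m+\ell-1]$.} Only the two end triples
can be occupied modulo $F$, and by irreducibility both are. All other nonempty
fibers are full by maximality. Let $\delta_L,\delta_R$ be the deficiencies of the
two end trios in $F$. Then \eqref{deficiency} reads $\delta=\delta_L+\delta_R-f$.
By Lemma~\ref{basic}, an end with a solution has deficiency at most $3$, and a
pure end has deficiency at most $f/3$. Some end has a solution. Hence $f=3$, both
ends have solutions, and we may assume $\delta_L=3$ and $\delta_R\in\{2,3\}$. In
particular, $A$ and $B$ begin in the same coset and end in the same coset.

In $\Z/3\Z$, the restricted sumset of two distinct two-element sets is the whole
group, and diagonal solutions have the form $(d,d,d)$. An end trio of deficiency
$3$ therefore consists of three equal two-element sets. One of deficiency $2$
either has sizes $1,1,3$ in some order or is contained in a trio of deficiency
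$3$. Maximality excludes the latter. This gives types VII and VIII.

\emph{The remaining case.} Lemma~\ref{endthick} applies at one end, say the left.
It cannot also apply at the right end, because $|Y_1|=2$. Since $c_R=-1$, the
right end consists of a trio of deficiency $3$ in $F$, preceded by full levels.
At the left end, the fiber sizes of $A$ and $B$ begin $1,2,3,\ldots$ and
$1,3,3,\ldots$, after an interchange if necessary.

Reverse the orientation and translate so that both sets begin with $\{0,u\}$.
The other solution is at the last element $d$ of $A$, which has level $m$ and lies
in the last full fiber of $B$. The last element $b$ of $B$ has level $m+1$. The
fibers $\{d\}$, $\{b\}$, and $C\cap F=\{0,-2u\}$ form an occupied triple without
solutions. Hence $d+b=u$ and $N=2m+1$. The element missing from $A$ at level
$m-1$ must be $2d-b=3d-u$. This is type IX.

The assertion about deficiencies follows from \eqref{deficiency}.
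\end{proof}

\subsection{Sets with two elements}

The following count of runs extends the treatment of these cases in prime fields
\cite{ZL,LLY}.

\begin{proposition}\label{small}
An irreducible maximal critical pair whose trio is not primitive has, up to
translation and interchange, one of the types \textup{I--IV}. Its deficiency is
$3$ only in type \textup{IV}.
\end{proposition}
\begin{proof}
If $G$ is trivial we have type I. Otherwise $t\ge2$, so one of the sets has
exactly two elements, and $t=2$.

Suppose that $B=\{0,g\}$. Both $0$ and $2g$ are lost, so $\{0,g\}$ is a $g$-run of
$A$. If $A$ has $r$ runs, then $|A+B|=|A|+r$ and $\delta=4-r$. The case $r=2$ is
type II. If $r=1$, then $\langle g\rangle$ has one occupied triple. Hence
$G=\langle g\rangle$ and $A=B$, which is type IV.

Suppose that $-C=\{0,2g\}$. Then $0,g\in A\cap B$, and so $2g,-g\notin B$. Thus a
$2g$-run of $B$ ends at $0$, and one begins at $g$. Maximality gives
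$G\sm A=(\{0,2g\}-B)\sm\{0,g\}$. If $B$ has $r$ runs, then again $\delta=4-r$. The
case $r=2$ is type III. If $r=1$, then $G=\langle g\rangle$ as before, and
$A=B=\{g,3g,\ldots,|G|g\}$ has type IV.
\end{proof}

\subsection{Completion and consequences}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{EH}]
Part (i) follows from Lemma~\ref{reduce} and Propositions~\ref{linear},
\ref{linearclass}, and \ref{small}. For (ii), enlarge the pair to a maximal one
with the same restricted sumset. Each added element raises the deficiency by
one, and the deficiency never exceeds $3$. In particular, a pair of deficiency
$3$ is maximal. Its core also has deficiency $3$, which proves Corollary~\ref{EH}.

For (iii), type I is clear, and types II and III follow from the counts in
Proposition~\ref{small}. In type IV, the two forms of type V, and type VI, the
restricted sumset is contained respectively in
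\[
 [1,2m-1]_g,\quad[1,2m-2]_g,\quad[1,2m-3]_g\cup\{(2m-1)g\},\quad
 [1,2m-1]_g\cup\{(2m+1)g\}.
\]
In type VII and the two forms of type VIII, it is contained in
$\{u\}\cup(F+[1,2m-1]_g)$ together with $1$, $0$, or $2$ elements of $2d+F$,
respectively. In type IX it misses $0$, $2u$, and $2d$. Each of these bounds is at
most $|A|+|B|-2$, and $0$ is always lost.

Finally, in a lift the sums in $H$ come only from the core. By \eqref{lift}, at
most $|A_1|+|B_1|$ sums lie outside $H$. Thus lifting preserves criticality.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{rough}]
Let $(A,B)$ be a bounded irreducible core in $H$. By Proposition~\ref{small} we
may assume that its trio is primitive. Let $E\subseteq H$ have at most $2n_0$
elements. By the pigeonhole principle, a proportion of the homomorphisms
$H\to\mathbb R/\Z$ that is bounded below in terms of $n_0$ map $E$ into
$(-1/6,1/6)$. A proportion at most $(2n_0)^6/p_0$ vanish at some nonzero element
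of $3E-3E$. For large $p_0$, the set $E$ is therefore Freiman isomorphic of order
three to a set of integers, and hence to a subset of $\mathbb F_p$ with $p$ as
large as we wish.

We use the following part of \cite[Theorem 1.1]{ZL}. Let $p>13$, $A\ne B$,
$|A|\ge|B|\ge3$, $|A|+|B|<p$, and $|A\rs B|=|A|+|B|-2$. Then $B$ is $A$ with one
element removed, or the pair has type VI up to translation, or the sets are
progressions with a common difference and a common endpoint. The first
alternative is not maximal, and the third loses only one sum.

If $|A|,|B|\le n_0$ and $A\ne B$, take $E=A\cup B$; we obtain type VI. If
$|B|,|C|\le n_0$, take $E=B\cup E'$, where $E'=\{e:-2e\in C\}$. Maximality makes
$A$ the complement of $\{2e-b:e\in E',\ b\in B,\ e\ne b\}$. The same formula in
$\mathbb F_p$ defines a trio with the same $\delta$ and $t$, whose first set is
much larger than its second. The lower bound for distinct sets gives $\delta=2$.
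The third alternative must hold, so $t=1$, a contradiction. The case
$|A|,|C|\le n_0$ is symmetric.

It remains to consider $A=B$ with $7\le k=|A|\le n_0$. Normalize its integer
model to have minimum $0$, maximum $m$, and greatest common divisor $1$. Lev
\cite[Theorem 1]{Lev00} proved that $|A\rs A|\ge m+k-2$ if $m\le2k-5$, and that
$|A\rs A|\ge\frac{3+\sqrt5}{2}k-6$ otherwise. The second bound exceeds $2k-2$, so
$m\le k$. Thus the model is $[0,m]$ with at most one element removed. If that
element lies in $[3,m-3]$, the restricted sumset is $[1,2m-1]$, which is too
large. The remaining sets give types IV and V.
\end{proof}

\appendix
\section{Calculations at one end}\label{ends}

\subsection{Nontrivial kernel}

\begin{proof}[Proof of Lemma~\ref{endthick}]
Let $n\ge1$ be the least positive level at which $S$ is not full. Since $f\ge3$,
(E1) shows that any sum of distinct $c_i$ is at least $-\rho_0$. Likewise
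$c_R\ge-\rho_\ell$. If $Y_1=\varnothing$, then $\rho\ge f+\rho_0+\rho_\ell$. If
$X_{n-1}=\varnothing$, then $n\ge2$ and $c_{n-1}=f$. Either would give
$\delta\le0$ in \eqref{deficiency}, so both fibers are nonempty.

Add an element of $X_{n-1}$ to $Y_1$, and subtract $Y_0$ from an element of level
$n$ outside $S$. This gives
\begin{equation}\label{levelbound}
 |S_n|\ge|Y_1|-e_1,\qquad|X_n|\le\rho_0+e_0,
\end{equation}
where $e_1,e_0\in\{0,1\}$ record whether there are solutions at levels $(n-1,1)$
and $(n,0)$. Lemma~\ref{basic}(ii) gives $e_0+e_1\le1$. Put
\[
 e'=-\sum_{i\ne n}c_i\le1,\qquad e''=\rho_0+\rho_1-\rho-c_R\le1.
\]
By \eqref{deficiency} and \eqref{levelbound},
\[
 2\le\delta\le(e_0+e_1)+e'+e''.
\]

Suppose first that $e''\le0$. Then $e_0+e_1=e'=1$, and equality holds in
\eqref{levelbound}. There is $i\ne n$ with $c_i=-1$ and a solution at levels
$(i,0)$, and $c_r=0$ for $r\ne i,n$. Hence $e_0=0$ and $e_1=1$. The fibers at
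levels $(n-1,1,-n)$ have deficiency $|X_{n-1}|+1$, so
$|S_{n-1}|\le|X_{n-1}|\le2$. Minimality gives $n=1$, and then $i\ge2$ by
Lemma~\ref{basic}(ii).

Now $|X_1|=\rho_0\ge1$. For $2\le r\le i$, if $X_{r-1}$ is nonempty then so is
$S_r$, and hence so is $X_r$. The argument for \eqref{levelbound} therefore
applies at level $i$. It gives $c_i\ge f-\rho_0-\rho_1-1=c_1\ge0$, a contradiction.

Thus $e''=1$, which forces $\ell=1$ and $c_R=-1$. By (E1), $|Y_1|\le2$, and $Y_1$
takes part in a solution at the right end. Hence $e_1=0$. Since $e_0=1$ excludes
$e'=1$, we have $e_0+e'=1$. Equality holds in \eqref{levelbound}, and $c_i\le0$
for all $i\ne n$. Both ends have solutions, so $Y=C$ by (E2).

A set of one or two elements has trivial stabilizer, so $|S_n|=|Y_1|$ gives
$|X_{n-1}|=1$. Since $c_{n-1}\le0$, we get $n=1$ and $|S_0|\le1$. If $|Y_0|\ge2$,
then there is a solution at levels $(0,0)$, and $c_0\ge0$. This contradicts
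$e_0+e'=1$. Hence $|Y_0|=1$ and $|Y_1|=2$. Now \eqref{deficiency} gives
$2\le5-f$, so $f=3$.

Finally, $|X_1|=2+e_0$, so $X_1+Y_1$ is a full coset. Inductively, $S_i$ and $X_i$
are full for $2\le i\le j$. The two stated tuples correspond to $e_0=0$, where
$c_0=-1$, and to $e_0=1$, where $c_0=0$.
\end{proof}

\subsection{Trivial kernel}

\begin{proof}[Proof of Lemma~\ref{endthin}]
Here $\ell\ge2$. Let $\N=\{0,1,2,\ldots\}$, and regard $X$ and $S$ as subsets of
$\N$ containing every integer from $j$ on. An element of $T$ has at most one
representation, and that representation is a solution. Let $(x_*,0)$ be the
left solution that uses $0\in Y$, if there is one. Then $c_L=|S\sm X|-1$ if $x_*$
exists, and $c_L=|S\sm X|$ otherwise.

By \eqref{deficiency}, $\rho+c_L+c_R\le-1$. Hence $\rho\le1$ and $c_L\le0$. If
$\rho=1$ or $c_L=0$, then $c_R=-1$, so $\ell\in Y$ is used at the right end.

\emph{The case $\rho=0$.} We show that $T\subseteq\{0,1\}$. Suppose first that
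$S\subseteq X$, and let $s$ be the least element of $T$ with $s\ge2$. Then
$[2,s-1]\subseteq X$. If $1\in X$, then $s=(s-1)+1=(s-2)+2$ has two
representations. If $1\notin X$, then $(0,1)$ is a solution. The representation
$0+2$ or $(s-1)+1$ of $s$ then shares a coordinate with it. Both are impossible.

Suppose next that $S\not\subseteq X$. Then $|S\sm X|=1$, $c_L=0$, and $x_*$ exists.
If $\ell=2$, there is no other left solution, since $2$ is used at the right end
and $0,1,2$ cannot all occur in solutions. If $x_*>0$, let $x$ be the preceding
element of $X$. Then $x_*-x>\ell$, and $x+1,\ldots,x+\ell$ lie in $S\sm X$ with at
most one exception, and with none if $\ell=2$. This contradicts $|S\sm X|=1$.
Hence $x_*=0$ and $[1,\ell]\subseteq S$. A least positive element of $T$ would
have at least $\ell-1$ representations. This would give $\ell=2$ and another left
solution. Thus $T=\{0\}$.

We cannot have $T=\{0,1\}$, since $(0,0)$ and $(0,1)$ would both be solutions.
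Maximality now determines $X$ from $T$ and gives the first three rows.

\emph{The case $\rho=1$.} Here $\ell\ge3$ and $c_L=-1$, so
$T=(\N\sm X)\cup\{x_*\}$. Since $\ell$ is used at the right end,
$X+\ell\subseteq X$. Since $0\in X$, we have $|T\cap[0,\ell]|\le2$. Therefore $X$
omits at most two of any $\ell$ consecutive elements of $\N$. We claim that
$T\subseteq[0,2]$.

If $\ell\ge5$, each $s>\ell$ has at least $\ell-3\ge2$ representations. Hence
$T\subseteq[0,\ell]$, and $X$ omits at most one element of $\N$. Each
$s\in[3,\ell]$ then has at least $s-1\ge2$ representations, proving the claim.

If $\ell\le4$, then $Y=C$ by (E2). Choose $y\in Y$ coprime to $\ell$. For each
$x\in X$, one of $x+y$ and $x+\ell+y$ lies in $X$. Thus $X$ contains every integer
from $21$ on, and $T\subseteq[0,24]$. Since $N\ge100$, (E2) shows that all left
solutions $(x',y')$ satisfy $2x'+y'=2x_*$ in the integers. The only possible one
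besides $(x_*,0)$ is $(x_*-1,2)$.

If $1\in Y$, it follows that $X=\N$ and $T=\{0\}$. Otherwise $2,3\in Y$. If
$x_*\ge2$, then $X\supseteq\{0,2\}+3\N$ contains $x_*-2$ or $x_*-3$, giving $x_*$
a second representation. So either $x_*=0$ and $X\supseteq\N\sm\{1\}$, or $x_*=1$
and $X\supseteq\N\sm\{2\}$. The claim follows.

Thus $T$ is a subset of $[0,2]$ with one or two elements. If $x_*=0$, a second
element of $T$ is missing from both $X$ and $Y$. This gives the rows with
$T=\{0\},\{0,1\},\{0,2\}$. If $x_*=1$, then $1\notin Y$, giving the rows with
$T=\{1\},\{1,2\}$. If $x_*=2$, then $2\notin Y$ and $1\notin X$, so $(2,0)$ and
$(0,1)$ are solutions, contrary to (E2). Finally, (E2) identifies $Y$ in the last
two rows.
\end{proof}

\end{document}
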